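\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rm}{\mathcal{R}_{\rm MAC}}
\newcommand{\Rh}{\mathcal{R}_{\rm HK}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the Capacity of the Classical-Quantum Interference Channel with Strong Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Classical-Quantum InterFerence Channel (CQ-IFC) has two senders with classical inputs and two receivers with quantum outputs. For classical outputs and \emph{strong interference}, it is optimal for both receivers to decode both messages. The resulting compound multiple access region has been stated since 2011 to be the capacity region for quantum outputs as well. This paper shows that it is not, and determines the worst-case loss. The capacity region always lies within a factor of two of the compound multiple access region, and the factor two cannot be improved. It is approached with binary inputs, one classical output and one qubit output, even if the interference is required to be strong over any fixed number of channel uses. The Han--Kobayashi region loses the same factor, and a second family of channels shows that the loss in bits is unbounded. The classical formula is recovered under a stronger condition that allows for quantum side information. The same constructions show that the capacity formula for more capable broadcast channels fails for quantum outputs, and answer in the negative a question of Tikku, Berta and Renes on the additivity of private information for less noisy wiretap channels.
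\end{abstract}

\begin{IEEEkeywords}
Capacity; Classical-quantum channel; Inner bound; Interference channel; More capable; Outer bound; Strong interference.
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{T}{he} strong interference regime is the best known setting in which the capacity of the two-user interference channel has been determined. In this regime each sender, when the other input is known, conveys at least as much information to the unintended receiver as to the intended one. Both receivers can then decode both messages, and the channel behaves as a compound Multiple Access Channel (MAC).

The condition is imposed on a single channel use, while the converse needs it for codewords of every length. The passage from one to the other is the lemma of Costa and El Gamal~\cite{CEG}. Its proof conditions on the outputs of the other channel uses and treats each of their values as defining a new input distribution. This step is not available when the outputs are quantum systems.

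In this paper we ask whether the single-letter condition nevertheless determines the capacity of the Classical-Quantum InterFerence Channel (CQ-IFC), and if not, how far from capacity the classical formula can be. We show that it can miss half of the sum capacity, and never more.

\subsection{Past Work}

For Gaussian noise, capacity was found by Carleial~\cite{Carleial} in very strong interference, and by Sato~\cite{Sato} and Han and Kobayashi~\cite{HK} in strong interference. The discrete memoryless case was settled in~\cite{CEG}. The lemma used there amounts to the fact that the ``more capable'' order of K\"orner and Marton~\cite{KM} is preserved under products. The same single-letterization underlies the converses for the more capable Broadcast Channel (BC)~\cite{ElGamal} and the wiretap channel~\cite{CK}, and the Nair--El Gamal outer bound~\cite{NEG}.

The CQ-IFC was introduced by Fawzi, Hayden, Savov, Sen and Wilde~\cite{FHSSW}. They constructed a simultaneous decoder for two senders and thereby proved that the compound MAC region is achievable. This region is stated to be the capacity region in strong interference in~\cite{FHSSW}, in~\cite[Thm.~6]{Allerton} and in~\cite[Thm.~5.2]{Savov}. The Han--Kobayashi region was shown to be achievable by Sen~\cite{Sen}. Our results contradict only the converse in strong interference. They do not affect these achievability results, or the capacity result of~\cite{FHSSW} in very strong interference.

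Orders on quantum channels, including their regularized and complete versions, are studied in~\cite{Watanabe,HRS}. Large violations of the additivity of private information are known for channels with \emph{quantum inputs}~\cite{LWZG,SS}, as are violations for any number of uses~\cite{ES}. For classical inputs, the work closest to ours is that of Tikku, Berta and Renes~\cite{TBR}. They found small violations when either receiver of a wiretap channel is quantum, and left open whether less noisy wiretap channels have additive private information. One of their examples pairs a binary symmetric channel with a pure-state channel and uses repetition coding, following~\cite{DSS,SRS}. Our binary example uses the same pair in a different regime, where both signals are weak.

We borrow three further ideas. The logarithmic singularity of the von Neumann entropy was used as a source of non-additivity by Siddhu~\cite{Siddhu}. An extra classical input that applies a Weyl operator is a device of Shor~\cite{Shor}. Our random states are analyzed by a net argument in the style of~\cite{HLSW}.

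\subsection{Paper Main Contributions}

\noindent 1) Outer Bounds:
\begin{enumerate}
\item[a)] \textbf{A factor of two.} In strong interference the capacity region is contained in twice the compound MAC region.
\item[b)] \textbf{Capacity in ``complete strong interference''.} If the condition also holds in the presence of quantum side information, the classical formula is correct.
\end{enumerate}

\noindent 2) Gap to Capacity in Strong Interference:
\begin{enumerate}
\item[a)] \textbf{The factor of two is tight.} For every $k$, it is approached by binary-input channels whose interference is strong over $k$ uses. The $k$-letter Han--Kobayashi region loses the same factor.
\item[b)] \textbf{The additive gap is unbounded.} With one $d$-dimensional quantum output, the formula gives a sum-rate of at most $\ln d$, while the sum capacity can be $(2-o(1))\ln d$.
\end{enumerate}

\noindent 3) Related Channels:
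\begin{enumerate}
\item[a)] \textbf{Broadcast.} El Gamal's region for more capable BCs and the Nair--El Gamal bound, written with Holevo informations, are not outer bounds.
\item[b)] \textbf{Wiretap.} The private capacity of a less noisy wiretap channel can exceed its private information by an unbounded factor.
\end{enumerate}

\subsection{Paper Organization}

Section~\ref{sec:model} defines the channel and lists the known results that we use. Section~\ref{sec:outer} gives the outer bounds. Section~\ref{sec:inner} introduces a class of channels together with a coding scheme, and Section~\ref{sec:gap} selects from it the two families that attain the factor of two. Section~\ref{sec:related} treats broadcast and wiretap channels. Section~\ref{sec:num} gives numerical values and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices.

\section{Channel Model}
\label{sec:model}

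Logarithms are natural. The symbol $H$ denotes Shannon or von Neumann entropy, and $h$ is the binary entropy function. A unit vector and its projector are denoted by the same letter. All alphabets and dimensions are finite.

A CQ-IFC maps inputs $(x_1,x_2)$ to a state $\rho^{B_1B_2}_{x_1,x_2}$, independently at each use. Sender $j\in\{1,2\}$ encodes a uniform message of rate $R_j$ into a codeword $X_j^n$. The two messages are independent. Receiver $j$ estimates message $j$ by a measurement on $B_j^n$. The capacity region $\Cc$ is the closure of the set of rate pairs for which the average error probability can be made to vanish.

The channel is in \emph{strong interference}~\cite{FHSSW,Allerton} if
\begin{subequations}\label{eq:strong}
\begin{align}
I(X_1;B_1|X_2)&\le I(X_1;B_2|X_2),\label{eq:strong1}\\
I(X_2;B_2|X_1)&\le I(X_2;B_1|X_1)\label{eq:strong2}
\end{align}
\end{subequations}
for all $P_{X_1}P_{X_2}$. It is in \emph{$k$-letter strong interference} if its $k$-fold product satisfies~\eqref{eq:strong}. By fixing some of the inputs, one sees that this implies the same property for all smaller $k$.

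The compound MAC region $\Rm$ is the closure of the set of non-negative pairs that satisfy
\begin{subequations}\label{eq:mac}
\begin{align}
R_1&\le I(X_1;B_1|X_2,Q),\label{eq:mac1}\\
R_2&\le I(X_2;B_2|X_1,Q),\label{eq:mac2}\\
R_1+R_2&\le \min_{j\in\{1,2\}} I(X_1,X_2;B_j|Q)\label{eq:mac3}
\end{align}
\end{subequations}
for some $P_QP_{X_1|Q}P_{X_2|Q}$. The statement under examination is that~\eqref{eq:strong} implies $\Cc=\Rm$.

We write $\Rh$ for the Han--Kobayashi region in the form of~\cite{CMGE}, with Holevo informations and classical auxiliary variables. We need only one of its constraints,
\begin{equation}\label{eq:hk}
R_1+R_2\le I(X_2,U_1;B_2|Q)+I(X_1;B_1|U_1,U_2,Q),
\end{equation}
where the distribution factors as $P_QP_{U_1,X_1|Q}P_{U_2,X_2|Q}$. The \emph{$k$-letter} version of a region is $1/k$ times that region for the $k$-fold product channel.

Besides standard entropy inequalities, we use three coding theorems.
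\begin{itemize}
\item[(F1)] For a channel $x\mapsto\rho_x^B$ and any $P_X$, a random codebook drawn i.i.d.\ from $P_X$ with rate below $I(X;B)$ admits decoders whose expected error probability vanishes~\cite{Holevo,SW}.
\item[(F2)] In strong interference, $\Rm\subseteq\Cc$~\cite{FHSSW}.
\item[(F3)] For a classical-input wiretap channel with legitimate output $B$ and eavesdropper's output $B'$, the private capacity is at least $\frac1m[I(U;B^m)-I(U;B'^m)]$ for every $m$ and every $P_{U,X^m}$~\cite{Devetak,CWY}.
\end{itemize}

\section{Outer Bounds}
\label{sec:outer}

We first record what remains of the classical converse under~\eqref{eq:strong} alone.

\begin{thm}\label{thm:two}
\textbf{Outer bound in strong interference.} If~\eqref{eq:strong} holds, then $\Cc\subseteq 2\Rm$.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:outer}.
\end{IEEEproof}

To remove the factor of two we use the complete version of the more capable order, in the sense of~\cite{HRS}. We say that the channel is in \emph{complete strong interference} if
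\begin{equation}\label{eq:complete}
I(X_1;B_1|A)\le I(X_1;B_2|A)
\end{equation}
holds for every $x_2$, every quantum system $A$ and every state of the form
\[
\sum_{x_1}P(x_1)\,|x_1\rangle\langle x_1|\otimes\omega^A_{x_1}\otimes\rho^{B_1B_2}_{x_1,x_2},
\]
and if the same is true with the two users exchanged.

\begin{thm}\label{thm:complete}
\textbf{Capacity in ``complete strong interference''.} A channel in complete strong interference is in $k$-letter strong interference for every $k$. Any channel with the latter property has $\Cc=\Rm$.
\end{thm}

\begin{IEEEproof}
The argument is the classical one, with $A$ in the role of the other outputs. It is given in Appendix~\ref{app:outer}.
\end{IEEEproof}

\begin{rem}
Thm.~\ref{thm:complete} covers the following cases.
\begin{itemize}
\item When both outputs are classical, the proof uses only classical systems $A$. For these,~\eqref{eq:complete} is an average of instances of~\eqref{eq:strong1}, and we recover~\cite{CEG}.
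\item Suppose that for each $x_2$ some quantum channel maps $\rho^{B_2}_{x_1,x_2}$ to $\rho^{B_1}_{x_1,x_2}$ for all $x_1$, and likewise with the users exchanged. Then~\eqref{eq:complete} follows from data processing.
\end{itemize}
\end{rem}

\section{Inner Bound for a Class of CQ-IFCs}
\label{sec:inner}

Our examples are built from three ingredients:
\begin{itemize}
\item a classical channel $V$ from $X$ to $Y$, of capacity $C(V)$;
\item unit vectors $\psi_x\in\mathbb{C}^d$, one for each input of $V$;
\item unitaries $T_g$, $g\in\Gc$, on $\mathbb{C}^d$.
\end{itemize}
We assume that there is a state $\sigma$ with
\begin{equation}\label{eq:twirl}
\frac1{|\Gc|}\sum_{g\in\Gc}T_g\psi_xT_g^\dagger=\sigma\quad\text{for every }x,
\end{equation}
and that no mixture of the states $T_g\psi_xT_g^\dagger$ has entropy above $H(\sigma)$. The CQ-IFC has inputs $X_1=X$ and $X_2=G$, and outputs
\begin{equation}\label{eq:class}
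B_1=(Y,G),\qquad B_2\text{ in the state }T_G\psi_XT_G^\dagger .
\end{equation}
Receiver~1 is thus classical. Let $E$ denote a system in the state $\psi_X$. It is what receiver~2 would hold if it knew $G$ and undid $T_G$.

\begin{lem}\label{lem:class}
For the channel in~\eqref{eq:class}:
\begin{enumerate}
\item[a)] The interference is $k$-letter strong if and only if
\begin{equation}\label{eq:mc}
I(X^k;Y^k)\le H(E^k)\quad\text{for all }P_{X^k}.
\end{equation}
\item[b)] Under~\eqref{eq:mc}, every point of the $k$-letter versions of $\Rm$ and $\Rh$ satisfies $R_1+R_2\le H(\sigma)$.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
We work with the $k$-fold product and drop the superscripts. Condition~\eqref{eq:strong2} always holds, since $I(G;B_2|X)\le H(G)=I(G;B_1|X)$. The two sides of~\eqref{eq:strong1} are $I(X;Y)$ and $H(E)$, because the states $\psi_x$ are pure. This proves a).

For b), subadditivity gives $I(X_1,X_2;B_2|Q)\le kH(\sigma)$, which handles $\Rm$. In~\eqref{eq:hk} the inputs are independent given $(U_1,U_2,Q)$. Hence
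\begin{align*}
I(X_1;B_1|U_1,U_2,Q)&\le I(X_1;B_1|X_2,U_1,Q)\\
&\le I(X_1;B_2|X_2,U_1,Q),
\end{align*}
where the last step is~\eqref{eq:strong1} applied for each value of $(U_1,Q)$. By the chain rule, the right side of~\eqref{eq:hk} is at most $I(X_1,X_2;B_2|Q)$.
\end{IEEEproof}

In the coding scheme, sender~1 repeats each symbol $m$ times and receiver~2 treats it as noise. For a uniform $X$ sent $m$ times, define
\begin{equation}\label{eq:ab}
a_m=\frac1m I(X;Y^m),\qquad b_m=\frac1m H\big(\EE\,\psi_X^{\otimes m}\big).
\end{equation}

\begin{thm}\label{thm:inner}
\textbf{Repetition inner bound.} For every $m$, the pair $(a_m,\,H(\sigma)-b_m)$ belongs to the capacity region of~\eqref{eq:class}.
\end{thm}

\begin{IEEEproof}
Group the channel uses into blocks of length $m$. In each block, sender~1 repeats one uniform symbol and sender~2 uses a uniform $G^m$. Draw the two codebooks independently, i.i.d.\ across blocks. By (F1), receiver~1 can decode from $Y$ alone at any rate below $a_m$.

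After averaging over the codebook of sender~1, each block of receiver~2 is the output of the memoryless channel
\[
g^m\mapsto T_{g^m}\big(\EE\,\psi_X^{\otimes m}\big)T_{g^m}^\dagger,\qquad T_{g^m}=\textstyle\bigotimes_iT_{g_i}.
\]
Each output has entropy $mb_m$, and by~\eqref{eq:twirl} their average is $\sigma^{\otimes m}$. The Holevo information is therefore $mH(\sigma)-mb_m$, and (F1) applies. The sum of the two expected error probabilities vanishes, so a good pair of codebooks exists.
\end{IEEEproof}

\begin{rem}
The pair in Thm.~\ref{thm:inner} lies outside $\Rm$ as soon as $a_m>b_m$. This cannot happen for $m\le k$ under~\eqref{eq:mc}. We shall find channels that satisfy~\eqref{eq:mc} and have $a_m\approx H(\sigma)$ and $b_m\approx0$ for a large $m$. Sender~1 then communicates at almost full rate while occupying very few dimensions at receiver~2.
\end{rem}

\section{The Gap to Capacity in Strong Interference}
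\label{sec:gap}

\subsection{Binary Inputs and One Qubit}

Let $X,G,Y$ take values in $\{-1,+1\}$. Let $V$ be the binary symmetric channel with $\EE[Y|X]=\theta X$, where $0<\theta<1$. For $0<\nu\le1/4$, set
\begin{equation}\label{eq:binary}
\psi_x=\sqrt{1-\nu}\,|0\rangle+x\sqrt\nu\,|1\rangle,\qquad T_g=\operatorname{diag}(1,g).
\end{equation}
Receiver~2 thus observes $\psi_{XG}$. Every mixture of these states has diagonal $(1-\nu,\nu)$. The assumptions of Section~\ref{sec:inner} therefore hold with $\sigma=\operatorname{diag}(1-\nu,\nu)$ and $H(\sigma)=h(\nu)$.

\begin{thm}\label{thm:binary}
\textbf{A factor of two for every number of letters.} Fix $k\ge1$. If $\nu\le1/(4k)$ and
\begin{equation}\label{eq:theta}
\frac{\theta^2}{1-\theta^2}\le2\nu(1-2k\nu)\ln\frac1{k\nu},
\end{equation}
then the channel is in $k$-letter strong interference, and the $k$-letter versions of $\Rm$ and $\Rh$ satisfy $R_1+R_2\le h(\nu)$. If equality holds in~\eqref{eq:theta}, then
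\[
\Cc\supseteq[0,(1-\epsilon_\nu)h(\nu)]^2,\qquad \epsilon_\nu=O\Big(\frac{\ln\ln(1/\nu)}{\ln(1/\nu)}\Big),
\]
as $\nu\to0$.
\end{thm}

\begin{IEEEproof}
We give the idea here and the proof in Appendix~\ref{app:binary}. Over a few uses, $E$ carries about $\nu\ln(1/\nu)$ nats per letter, and~\eqref{eq:theta} gives $V$ about the same capacity. Over $m$ repetitions the entropy of $E$ drops to about $\nu\ln(1/(m\nu))$ per letter. The classical channel, in contrast, loses almost nothing as long as $m\theta^2\ll1$.
\end{IEEEproof}

\subsection{Arbitrarily Large Rates}

The rates in Thm.~\ref{thm:binary} are small, so that theorem does not exclude a constant additive gap. We now exclude it. Let $\{T_g\}$ be the $d^2$ Weyl operators on $\mathbb{C}^d$. The assumptions of Section~\ref{sec:inner} then hold for any vectors $\psi_x$, with $\sigma=I/d$.

\begin{lem}\label{lem:states}
Fix $0<\eta\le1/10$, and let
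\[
M=\lfloor e^{\eta d/10}\rfloor,\qquad \tau=(1-6\eta)\frac{\ln d}{\ln M}.
\]
For all large $d$ there are unit vectors $\psi_1,\dots,\psi_M\in\mathbb{C}^d$ such that, for every joint distribution of $(X,G)$,
\begin{equation}\label{eq:states}
H\big(\EE\,T_G\psi_XT_G^\dagger\big)\ge\tau H(X).
\end{equation}
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:states}.
\end{IEEEproof}

\begin{thm}\label{thm:large}
\textbf{Unbounded additive gap.} For every $\epsilon\in(0,1)$ and all large $d$, there is a CQ-IFC in strong interference, with $B_1$ classical and $\dim B_2=d$, such that $R_1+R_2\le\ln d$ on $\Rm$ and on $\Rh$, while
\[
\Cc\supseteq[0,(1-\epsilon)\ln d]^2 .
\]
\end{thm}

\begin{IEEEproof}
Take the vectors of Lemma~\ref{lem:states} with $\eta=\min\{\epsilon/7,1/10\}$. Let $V$ be the erasure channel that delivers $X$ with probability $\tau$. Then $I(X;Y)=\tau H(X)$, so~\eqref{eq:states} with a constant $G$ gives~\eqref{eq:mc} for $k=1$. The claims on strong interference, $\Rm$ and $\Rh$ follow from Lemma~\ref{lem:class}.

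Let $m=\lfloor\eta/\tau\rfloor$, which is of order $d/\ln d$. Then
\begin{align*}
a_m=\frac{1-(1-\tau)^m}{m}\ln M&\ge\tau\Big(1-\frac{m\tau}2\Big)\ln M\\
&\ge(1-7\eta)\ln d .
\end{align*}
All the vectors $\psi_x^{\otimes m}$ lie in the symmetric subspace of $(\mathbb{C}^d)^{\otimes m}$. Hence
\[
b_m\le\frac1m\ln\binom{d+m-1}{m}\le\ln\frac{e(d+m)}m=O(\ln\ln d).
\]
Thm.~\ref{thm:inner} completes the proof.
\end{IEEEproof}

Combining Thms.~\ref{thm:two}, \ref{thm:binary} and~\ref{thm:large} gives the main result.

\begin{cor}\label{cor:main}
\textbf{Exact worst-case loss.} For every $k\ge1$, the supremum over CQ-IFCs in $k$-letter strong interference of
\[
\frac{\max_{\Cc}(R_1+R_2)}{\max_{\Rm}(R_1+R_2)}
\]
is equal to $2$, where channels with zero denominator are excluded. For $k=1$, the difference between numerator and denominator is unbounded.
\end{cor}

In particular, the hypothesis ``for every $k$'' in Thm.~\ref{thm:complete} cannot be replaced by any fixed $k$, even for binary inputs.

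\section{Broadcast and Wiretap Channels}
\label{sec:related}

\subsection{The More Capable Broadcast Channel}

Consider a BC with classical input $S$ and two private messages. Receiver~2 is \emph{more capable} if $I(S;B_1)\le I(S;B_2)$ for all $P_S$. For classical outputs, El Gamal's capacity region~\cite{ElGamal} includes the constraint $R_1+R_2\le I(S;B_2)$. The Nair--El Gamal outer bound~\cite{NEG} includes the constraint
\begin{equation}\label{eq:uv}
R_1+R_2\le I(U;B_2)+I(S;B_1|U),
\end{equation}
with $U\to S\to(B_1,B_2)$.

\begin{thm}\label{thm:bc}
\textbf{Failure of the broadcast converses.} For every $\epsilon\in(0,1)$ and all large $d$, there is a more capable classical-quantum BC whose capacity region contains $[0,(1-\epsilon)\ln d]^2$, although both constraints above, with $U$ classical, imply $R_1+R_2\le\ln d$.
\end{thm}

\begin{IEEEproof}
In the channel of Thm.~\ref{thm:large}, let one sender choose $S=(X,G)$, and give receiver~1 only $Y$. By~\eqref{eq:states},
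\[
I(S;Y)=\tau H(X)\le I(S;B_2)
\]
for every $P_S$. Applying this for each value of $U$ bounds the right side of~\eqref{eq:uv} by $I(S;B_2)$, which is at most $\ln d$. The code of Thm.~\ref{thm:inner} is also a code for this BC, since receiver~1 does not use $G$.
\end{IEEEproof}

\subsection{The Less Noisy Wiretap Channel}

The private information of a wiretap channel is $P_1=\max_{P_{U,X}}[I(U;B)-I(U;B')]$. It is equal to the private capacity $P$ when the outputs are classical~\cite{CK}. Following~\cite{TBR}, we call the channel \emph{less noisy} if $I(X;B)-I(X;B')$ is concave in $P_X$. It is asked in~\cite[Sec.~3]{TBR} whether $P_1$ is additive for such channels. Additivity under products would give $P=P_1$.

\begin{thm}\label{thm:wiretap}
\textbf{Almost full privacy in both directions.} Take $Y$ and $E$ from~\eqref{eq:binary}, with $k=1$ and equality in~\eqref{eq:theta}. As $\nu\to0$:
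\begin{enumerate}
\item[a)] With $E$ as the legitimate output and $Y$ as the eavesdropper's, the channel is less noisy and $P_1=O(\nu)$.
\item[b)] With the roles exchanged, $P_1=0$.
\item[c)] In both cases $P=(1-o(1))\,\nu\ln(1/\nu)$.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:wiretap}.
\end{IEEEproof}

By a) and c), the ratio $P/P_1$ is unbounded over less noisy wiretap channels with binary input.

\section{Numerical Evaluations}
\label{sec:num}

Table~\ref{tab:num} evaluates the binary example for $k=1$. Each row satisfies~\eqref{eq:theta}. The rates are obtained from Thm.~\ref{thm:inner} and the closed-form bounds~\eqref{eq:am} and~\eqref{eq:bm}, and are rounded down. The last column is a lower bound on the ratio in Cor.~\ref{cor:main}. The first row shows that ten repetitions already suffice to leave $\Rm$. The approach to $2$ is slow, in line with the error term of Thm.~\ref{thm:binary}.

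\begin{table}[h]
\centering
\caption{Achievable rates for the binary example.}
\label{tab:num}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$\nu$&$\theta^2/\nu$&$m$&$R_1/\nu$&$R_2/\nu$&$h(\nu)/\nu$&Ratio\\
\hline\hline
$10^{-3}$&13.5&$10$&6.01&2.30&$<7.91$&1.05\\
$10^{-6}$&27.6&$10^4$&10.81&9.21&$<14.82$&1.35\\
$10^{-12}$&55.2&$10^9$&26.15&20.72&$<28.64$&1.63\\
\hline
\end{tabular}
\end{table}

\section{Conclusion and Future Work}
\label{sec:concl}

Decoding both messages is not optimal for the CQ-IFC in strong interference. It guarantees half of the capacity region, and no larger fraction can be guaranteed by imposing the condition on finitely many letters. The classical formula is valid in complete strong interference.

We have not given a capacity formula for all channels that satisfy~\eqref{eq:strong}, and finding one remains open. In our examples the direct link of sender~1 is classical and its cross link is quantum. We do not know whether the Costa--El Gamal lemma holds in the opposite case.

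\appendices

\section{Proof of Theorems~\ref{thm:two} and~\ref{thm:complete}}
\label{app:outer}

Consider a sequence of codes with vanishing error probability. Let $Q$ be a uniform time index, and let $X_1,X_2,B_1,B_2$ be the inputs and outputs at time $Q$. The inputs are independent given $Q$. Fano's inequality, the Holevo bound and subadditivity of entropy give
\begin{align*}
nR_1&\le I(X_1^n;B_1^n|X_2^n)+o(n)\\
&\le nI(X_1;B_1|X_2,Q)+o(n),
\end{align*}
and similarly for $R_2$. Thus~\eqref{eq:mac1} and~\eqref{eq:mac2} hold up to $o(1)$. Call their right sides $c_1$ and $c_2$.

\emph{Thm.~\ref{thm:two}.} The chain rule gives $c_1\le I(X_1,X_2;B_1|Q)$. By~\eqref{eq:strong1}, also
\[
c_1\le I(X_1;B_2|X_2,Q)\le I(X_1,X_2;B_2|Q).
\]
So $c_1$ is at most the right side of~\eqref{eq:mac3}, and by symmetry so is $c_2$. Hence $(c_1/2,c_2/2)\in\Rm$, and the claim follows.

\emph{Thm.~\ref{thm:complete}.} Fix $x_2^k$ and any $P_{X_1^k}$. Define
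\[
A_i=(B_{2,1},\dots,B_{2,i-1},B_{1,i+1},\dots,B_{1,k}).
\]
Given $X_{1,i}$, the outputs at time $i$ are in a fixed state, in product with $X_1^k$ and $A_i$. Therefore, for $j\in\{1,2\}$,
\[
I(X_1^k;B_{j,i},A_i)=I(X_1^k;A_i)+I(X_{1,i};B_{j,i}|A_i).
\]
By~\eqref{eq:complete}, this is no larger for $j=1$ than for $j=2$. Since $(B_{2,i},A_i)$ and $(B_{1,i+1},A_{i+1})$ are the same systems, the inequalities telescope to $I(X_1^k;B_1^k)\le I(X_1^k;B_2^k)$. Averaging over $x_2^k$ gives~\eqref{eq:strong1} for $k$ letters. The proof of~\eqref{eq:strong2} is symmetric.

If the interference is $n$-letter strong for all $n$, then
\begin{align*}
n(R_1+R_2)&\le I(X_1^n;B_1^n|X_2^n)+I(X_2^n;B_2^n)+o(n)\\
&\le I(X_1^n,X_2^n;B_2^n)+o(n)\\
&\le nI(X_1,X_2;B_2|Q)+o(n).
\end{align*}
The same holds with $B_1$ in place of $B_2$. Thus $\Cc\subseteq\Rm$, and (F2) gives equality.

\section{Proof of Theorem~\ref{thm:binary}}
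\label{app:binary}

For $|z|\le1$, define
\begin{equation}\label{eq:F}
F(z)=\ln2-h\Big(\frac{1+z}2\Big)=\sum_{j\ge1}\frac{z^{2j}}{2j(2j-1)}.
\end{equation}

\emph{The classical link.} If $\EE X=t$, then $I(X;Y)=F(\theta)-F(\theta t)$. Using $1-t^{2j}\le j(1-t^2)$ in~\eqref{eq:F}, we get
\[
I(X;Y)\le\frac{\theta^2}{2(1-\theta^2)}(1-t^2).
\]
Let $v=\sum_{i=1}^k\Var(X_i)$. Since $V$ is memoryless,
\begin{equation}\label{eq:up}
I(X^k;Y^k)\le\sum_{i=1}^k I(X_i;Y_i)\le\frac{\theta^2}{2(1-\theta^2)}\,v .
\end{equation}

\emph{The quantum link.} Let $\rho$ be the state of $E^k$, and let $1-\delta$ be its largest eigenvalue. Then $1-\delta\ge\langle0^k|\rho|0^k\rangle=(1-\nu)^k$, so $\delta\le k\nu$. The other eigenvalues sum to $\delta$, and each is at most $k\nu$. Hence
\begin{equation}\label{eq:lo1}
H(E^k)\ge\delta\ln\frac1{k\nu}.
\end{equation}

Let $D$ be the Hamming distance between two independent copies of $X^k$, so that $\EE D=v/2$. Since $\langle\psi_{+1}|\psi_{-1}\rangle=1-2\nu$,
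\[
2\delta\ge1-(1-\delta)^2\ge1-\tr\rho^2=\EE\big[1-(1-2\nu)^{2D}\big].
\]
The expression in brackets is concave in $D\in[0,k]$ and vanishes at $0$. It is therefore at least
\[
\frac Dk\big[1-(1-2\nu)^{2k}\big]\ge4\nu(1-2k\nu)D,
\]
where we used $(1-s)^{2k}\le1-2ks+2k^2s^2$ for $s\in[0,1]$. It follows that $\delta\ge\nu(1-2k\nu)v$. Together with~\eqref{eq:lo1}, \eqref{eq:up} and~\eqref{eq:theta}, this proves~\eqref{eq:mc}. Lemma~\ref{lem:class} now gives the first part of the theorem.

\emph{Repetition.} Let a uniform $X$ be sent $m$ times. Put $Z=\EE[X|Y^m]$ and $K=\sum_iY_i$. Then $\EE[ZK]=\EE[XK]=m\theta$ and $\EE K^2=m+m(m-1)\theta^2$. By~\eqref{eq:F} and the Cauchy--Schwarz inequality,
\[
I(X;Y^m)=\EE F(Z)\ge\frac{\EE Z^2}2\ge\frac{(m\theta)^2}{2\,\EE K^2}.
\]
That is,
\begin{equation}\label{eq:am}
a_m\ge\frac{\theta^2}{2(1+(m-1)\theta^2)}.
\end{equation}
The nonzero eigenvalues of $\EE\,\psi_X^{\otimes m}$ are $\frac12(1\pm(1-2\nu)^m)$, and the smaller one is at most $m\nu$. So for $m\nu\le1/2$,
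\begin{equation}\label{eq:bm}
b_m\le\frac{h(m\nu)}m\le\nu\ln\frac e{m\nu}.
\end{equation}

Let $L=\ln(1/\nu)$ and $m=\lfloor1/(\nu L^2)\rfloor$. With equality in~\eqref{eq:theta} and $k$ fixed, both $\theta^2/2$ and $h(\nu)$ are $\nu L(1+O(1/L))$, and $m\theta^2=O(1/L)$. Hence
\begin{equation}\label{eq:asym}
a_m\ge\big(1-O(1/L)\big)h(\nu),\qquad b_m=O\Big(\frac{\ln L}L\Big)h(\nu).
\end{equation}
The second part of the theorem follows from Thm.~\ref{thm:inner}.

\section{Proof of Lemma~\ref{lem:states}}
\label{app:states}

Write $\varphi_{x,g}$ for the vector $T_g\psi_x$, and let $r=\lfloor\eta d/10\rfloor$. Throughout, $d$ is large enough in terms of $\eta$.

\emph{Step 1: choice of the vectors.} We show that independent, uniformly distributed unit vectors $\psi_1,\dots,\psi_M$ have the following two properties with probability tending to one.
\begin{itemize}
\item[(i)] $|\langle\varphi_{x,g}|\varphi_{x',g'}\rangle|^2\le1/2$ for all $x\ne x'$ and all $g,g'$.
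\item[(ii)] For every projector $\Pi$ of rank $r$, fewer than $d^2$ indices $x$ satisfy $\max_g\tr(\Pi\varphi_{x,g})\ge4\eta$.
\end{itemize}
Each inequality in (i) fails with probability $2^{1-d}$, and $M^2d^42^{1-d}\to0$.

For (ii), first fix $\Pi$. For a uniform unit vector $\psi$, the quantity $\tr(\Pi\psi)$ is distributed as $S_r/S_d$, where $S_j$ is the sum of the first $j$ of $d$ independent exponential variables of mean one. Therefore
\begin{align*}
\Pr[\tr(\Pi\psi)\ge\eta]&\le\EE\,e^{(S_r-\eta S_d)/2}\\
&=2^r(1+\eta)^{-r}(1+\eta/2)^{-(d-r)}\\
&\le2^r(1+\eta/2)^{-d}\le e^{-2\eta d/5}.
\end{align*}
The last step uses $\ln(1+\eta/2)\ge0.48\eta$ and $r\ln2\le0.07\eta d$.

Call $x$ \emph{bad} for $\Pi$ if $\max_g\tr(\Pi\varphi_{x,g})\ge\eta$. These events are independent for different $x$, and each has probability at most $q=d^2e^{-2\eta d/5}$. Since $Mq\le e^{-\eta d/4}$, the probability that $d^2$ or more indices are bad is at most $(Mq)^{d^2}\le e^{-\eta d^3/4}$.

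Every $\Pi$ of rank $r$ equals $JJ^\dagger$ for a $d\times r$ isometry $J$. By the volume bound, these isometries have a $\sqrt\eta$-net in operator norm, consisting of isometries, of size at most $(3/\sqrt\eta)^{2d^2}$. By the union bound, with probability tending to one every net point $J_0$ has fewer than $d^2$ bad indices. If $\|J-J_0\|\le\sqrt\eta$ and $\|J^\dagger\varphi\|\ge2\sqrt\eta$ for a unit vector $\varphi$, then $\|J_0^\dagger\varphi\|\ge\sqrt\eta$. This proves (ii).

Fix vectors that satisfy (i) and (ii). For a given distribution of $(X,G)$, let $\rho=\EE\,\varphi_{X,G}$ and let $p$ be the distribution of $X$.

\emph{Step 2: spread-out inputs.} Suppose that $p(x)\le d^{-3}$ for all $x$. Let $\Pi$ project onto $r$ leading eigenvectors of $\rho$. By (ii), $\tr(\Pi\rho)\le4\eta+1/d$. Each of the remaining eigenvalues is at most $1/r$. Hence
\begin{equation}\label{eq:spread}
H(\rho)\ge(1-4\eta-1/d)\ln r\ge(1-5\eta)\ln d .
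\end{equation}

\emph{Step 3: a crude bound for all inputs.} Now let $p$ be arbitrary, and put $\delta=1-\max_xp(x)$. Two independent copies of $X$ differ with probability at least $\delta$, so (i) gives $1-\tr\rho^2\ge\delta/2$. The largest eigenvalue $\lambda$ of $\rho$ then satisfies
\[
1-\lambda\ge(1-\lambda^2)/2\ge\delta/4 .
\]
If $\lambda\ge1/2$, then $H(\rho)\ge h(1-\lambda)\ge h(\delta/4)$. Otherwise $H(\rho)\ge\ln2\ge h(\delta/4)$. By concavity, $h(\delta/4)$ is at least $h(\delta)/4$ and at least $\delta h(1/4)\ge\delta/2$. Thus
\begin{equation}\label{eq:crude}
h(\delta)\le4H(\rho),\qquad\delta\le2H(\rho).
\end{equation}

\emph{Step 4: combining the bounds.} We may assume that $\delta>0$. Let $p'$ be $p$ conditioned on the complement of one most likely symbol. We write
\[
p'=wp_1+(1-w)p_2,\qquad w\in[0,1],
\]
where all atoms of $p_1$ are at most $d^{-3}$ and $p_2$ has at most $d^3$ atoms. If $p'$ has at most $d^3$ atoms, take $w=0$. Otherwise, by continuity, there is an $s>0$ with $\sum_x\min\{p'(x),s\}=sd^3$. Take $w=sd^3$ and $wp_1=\min\{p',s\}$. The remainder is supported on $\{p'>s\}$, which has at most $d^3$ points.

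This decomposition gives
\[
H(X)\le h(\delta)+\delta(\ln2+3\ln d)+\delta w\ln M .
\]
Keep the conditional distribution of $G$ given $X$ fixed. Then $\rho$ is a mixture in which the state generated by $p_1$ has weight $\delta w$. Concavity of entropy and~\eqref{eq:spread} give $H(\rho)\ge\delta w(1-5\eta)\ln d$. Using also~\eqref{eq:crude}, we obtain
\[
\tau H(X)\le\Big[\tau(4+2\ln2+6\ln d)+\frac{1-6\eta}{1-5\eta}\Big]H(\rho).
\]
The fraction is at most $1-\eta$, and $\tau\ln d\to0$. The bracket is therefore at most one for large $d$, uniformly in the input distribution. This proves~\eqref{eq:states}.

\section{Proof of Theorem~\ref{thm:wiretap}}
\label{app:wiretap}

For $\EE X=t$, the Bloch vector of $E$ has squared length $z(t)=(1-2\nu)^2+4\nu(1-\nu)t^2$. By~\eqref{eq:F}, the function $\Phi(z)=F(\sqrt z)$ is convex and increasing, with $\Phi'(s^2)=\operatorname{artanh}(s)/(2s)$. Define
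\begin{align*}
f(t)&=I(X;E)-I(X;Y)\\
&=\ln2-\Phi(z(t))-F(\theta)+F(\theta t).
\end{align*}
For $|t|<1$ and $\nu\le1/4$,
\begin{align*}
\frac{d^2}{dt^2}\Phi(z(t))&\ge8\nu(1-\nu)\,\Phi'\big((1-2\nu)^2\big)\\
&=\frac{2\nu(1-\nu)}{1-2\nu}\ln\frac{1-\nu}\nu\\
&\ge2\nu(1-2\nu)\ln\frac1\nu=\frac{\theta^2}{1-\theta^2}.
\end{align*}
The second derivative of $F(\theta t)$ is $\theta^2/(1-\theta^2t^2)$, which is no larger. Hence $f$ is concave. It is also even and vanishes at $\pm1$, so $0\le f\le f(0)$.

For any $U$, put $t_U=\EE[X|U]$. Then
\[
I(U;E)-I(U;Y)=f(\EE t_U)-\EE f(t_U)\in[0,f(0)].
\]
The lower bound proves b). The upper bound proves a), because
\[
f(0)=h(\nu)-F(\theta)\le h(\nu)-\theta^2/2=O(\nu).
\]

It remains to prove c). We have $C(V)=F(\theta)\le h(\nu)$, so in both cases $P\le h(\nu)$. Take $m$ as in~\eqref{eq:asym}, and let $X_0$ be uniform on $\{-1,+1\}$.

When $Y$ is the legitimate output, choose $U=X_0$ and $X_i=X_0$ for all $i$. Then (F3) gives $P\ge a_m-b_m$.

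When $E$ is the legitimate output, choose $U=G^m$ uniform and independent of $X_0$, and send $X_i=G_iX_0$. The inputs are i.i.d.\ uniform. Given $U$, they form a repetition code up to known signs. Therefore
\begin{align*}
I(U;E^m)&=mh(\nu)-mb_m,\\
I(U;Y^m)&=mF(\theta)-ma_m .
\end{align*}
Since $F(\theta)\le h(\nu)$, (F3) again gives $P\ge a_m-b_m$. In both cases, c) follows from~\eqref{eq:asym}.

\end{document}
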